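\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Root}{\mathrm{Root}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\arity}{\mathrm{ar}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{The Order-Theoretic Rigidity of\\ Intuitionistic Predicate Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Lindenbaum algebras of intuitionistic predicate logic with
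equality over countable relational signatures: two of them are isomorphic only
if the signatures have the same number of letters of each arity. If there are
infinitely many letters of positive arity, then every isomorphism is a renaming
of letters and argument places.
\end{abstract}

\section{Introduction}
A logic orders its sentences by deducibility, and one may ask how much of the
logic can be read off from this order alone. For classical predicate logic the
answer is very little. Over a countably infinite relational signature, the
Lindenbaum algebra is the countable atomless Boolean algebra, so any sentence
that is neither provable nor refutable is carried to any other by an
automorphism. The algebra for finite signatures was studied by
Hanf~\cite{hanf}, and Hanf and Myers~\cite{hanfmyers} proved that all finite
signatures containing a letter of arity at least two give recursively
isomorphic algebras.

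For intuitionistic logic, work on this question has concentrated on the
propositional case, where the Lindenbaum algebras are the free Heyting algebras;
see~\cite{nishimura}, \cite{urquhart}, and~\cite{bellissima}.
O'Connor~\cite{oconnor} found that, apart from two layers at the bottom, the
join-irreducibles in $n\geq 2$ variables are described by a Fra\"iss\'e limit
that does not depend on $n$. On the other hand, Darni\`ere and
Junker~\cite{darniere} showed that the only automorphisms are the permutations
of the variables. What the algebra remembers about its language is found in the
finite Kripke models. These have finitely many immediate predecessors, which can
be counted, and they separate formulas.

Both of these properties fail in predicate logic. Even the one-element
structure has infinitely many immediate predecessors, and there is no finite
model property. Moreover, the algebra of sentences does not contain the formulas
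with free variables out of which sentences are built. One might therefore expect
the classical collapse to recur. We know of no earlier result on either the
isomorphism problem or the automorphism group in this setting.

In this paper we show that the order remembers the signature, and that in the
usual language with infinitely many predicate letters it remembers every
sentence, up to a change of notation. The main step is to recognize, using only
the order, the theories of Kripke models whose least node has one element. This
is done by perturbing such a theory and watching whether its isolated
predecessors split. These theories then stand in for a free variable.

\section{The Main Theorem}

\begin{definition}[$H_\sigma$]
A signature $\sigma$ is a finite or countably infinite set of predicate letters,
each with an arity $\arity(R)\geq 0$. The symbol $\vdash$ denotes deducibility
in intuitionistic first-order logic with equality. (Equality is not assumed to
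be decidable.) Let $H_\sigma(n)$ be the Heyting algebra of $\sigma$-formulas with
free variables among $x_1,\ldots,x_n$, modulo provable equivalence. The
Lindenbaum algebra is $H_\sigma=H_\sigma(0)$.
\end{definition}

\begin{definition}[Renamings]
A renaming from $\sigma$ to $\tau$ consists of an arity-preserving bijection
$\alpha\colon\sigma\to\tau$ and, for each $R\in\sigma$, a permutation $g_R$ of its
argument places. It induces an isomorphism $H_\sigma\to H_\tau$ by replacing
$R(y_1,\ldots,y_n)$ with $(\alpha R)(y_{g_R(1)},\ldots,y_{g_R(n)})$.
\end{definition}

\begin{theorem}\label{main}
For all signatures $\sigma$ and $\tau$, the posets $H_\sigma$ and $H_\tau$ are
isomorphic iff $\sigma$ and $\tau$ have the same number of letters of each arity.

If $\sigma$ has infinitely many letters of positive arity, then every
order-isomorphism $H_\sigma\to H_\tau$ is induced by exactly one renaming.
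\end{theorem}
\begin{proof}
Signatures with the same number of letters of each arity are related by a
renaming. Proposition~\ref{signature} gives the converse.

Proposition~\ref{aut} gives the second statement.
\end{proof}

\begin{corollary}
Let $\sigma$ have infinitely many letters of positive arity, and let $\sigma_n$ be
its set of $n$-ary letters. Then
\[\Aut(H_\sigma,\leq)\cong\prod_{n\geq 0}
\bigl(\Sym(n)^{\sigma_n}\rtimes\Sym(\sigma_n)\bigr).\]
A relation on $H_\sigma$ is definable from $\leq$ in $L_{\omega_1\omega}$ without
parameters iff it is invariant under renamings.
\end{corollary}
\begin{proof}
The displayed group is the group of renamings. In a countable structure, the
relations so definable are those invariant under all automorphisms~\cite{scott}.
\end{proof}

For example, the order alone determines which sentences are classically valid,
which have a prenex form, and the least quantifier rank at which a sentence can
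be written. We do not determine the automorphisms when there are only finitely
many letters of positive arity, and we do not treat function symbols, constants,
or logic without equality.

\section{Terminology, Notation, and the Root Construction}\label{notation}

A model is a poset with a least node, called the bottom, together with a
nonempty classical structure at each node and a commuting system of
homomorphisms from each node to the nodes above it. Equality is read as identity
at each node, and the homomorphisms need not be injective. We use the same name
for an element and for its images. The logic is sound and strongly complete for
these models, and provability is preserved when a formula is substituted for a
predicate letter (see~\cite{gss}).

An atom is a formula $R(x_{i_1},\ldots,x_{i_k})$ with $R\in\sigma$. Equations do not
count as atoms. We write $\hat R(x)$ for $R(x,\ldots,x)$.

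We will work in the Esakia duals~\cite{esakia} of the algebras $H_\sigma(n)$;
see~\cite{polyadic} for the general theory of such systems of spaces. An $n$-type
is a prime filter of $H_\sigma(n)$. The $n$-types, ordered by inclusion and
topologized by pointwise convergence, form a compact metrizable space $X^n$. The
elements of $X=X^0$ are called points. Let $[\phi]$ be the clopen set of types
containing $\phi$, and let $\pi\colon X^n\to X$ be restriction to sentences. We say
that $p$ lies over $\pi p$, and we write $X^n|U$ for $\pi^{-1}U$. A model of a point
$t$ is a model whose bottom has theory $t$.

A cone is a closed, upward closed set of types. It is principal if it has a least
element; the empty cone is not principal. The map $C\mapsto\Th(C)=\bigcap C$ is an
order-reversing bijection from cones to filters, and the clopen cones are the
sets $[\phi]$. We write $C_k\to C$ if $\Th(C_k)\to\Th(C)$ pointwise. This makes the
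cones a compact metrizable space in which union is continuous and the relations
$p\in C$ and $C\subseteq D$ are closed.

The following facts are standard consequences of completeness and the prime
filter theorem.

\begin{fact}
The $n$-types are exactly the types of $n$-tuples at the bottoms of models.
\end{fact}
\begin{fact}\label{back}
If $p$ lies over $t$ and $t\subseteq t'$, then some $q\supseteq p$ lies over $t'$. Hence
$\pi$ maps cones to cones, and it does so continuously.
\end{fact}
\begin{fact}\label{quant}
We have $\exists\bar x\,\phi\in t$ iff some type over $t$ contains $\phi$. For a cone
$U\subseteq X$, we have $\forall\bar x(\phi\to\psi)\in\Th(U)$ iff every type over $U$ that
contains $\phi$ contains $\psi$.
\end{fact}

For $S\subseteq\sigma$, let $f_S$ be the theory of the model with one node and one
element in which exactly the letters of $S$ are true. Let $e=f_\emptyset$. Theories
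of one-node models are maximal points.

\begin{definition}[Roots]
A point $r$ is a root over a cone $U\subseteq X$ if $r\notin U$ and $\up r=U\cup\{r\}$.
Let $\Root(U)$ be the set of these. A sentence in $\Th(U)-r$ is said to separate
$r$. Let $M_\theta$ be the set of roots separated by $\theta$.
\end{definition}
Thus $M_\theta$ is the set of maximal points of $X-[\theta]$. Equivalently,
$r\in M_\theta$ iff $\theta\notin r$ and $\phi\vee(\phi\to\theta)\in r$ for all sentences
$\phi$. Such an $r$ is a root over $\up r\cap[\theta]$. In a model of $r$, the nodes that
do not force $\theta$ are exactly those with theory $r$. We call them low.

\begin{definition}[Size]
A root $r\in M_\theta$ has size $n$ if it contains
\[\exists x_1\ldots x_n\Bigl(\bigwedge_{i<j}(x_i=x_j\to\theta)\wedge
\forall y\bigl(\theta\vee\bigvee_i y=x_i\bigr)\Bigr).\]
This says that the low nodes have exactly $n$ elements and that the maps between
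them are bijections, so it does not depend on $\theta$. A root of size $1$ is called
thin. Let $\Thin(U)$ be the set of thin roots over $U$.
\end{definition}

Roots of finite size are obtained by putting a new node under a family of models,
as in~\cite{smorynski}. The propositional version of this is the step in
Bellissima's construction~\cite{bellissima}.

\begin{definition}[$p(C,A)$, $r(C,A)$]
Let $n\geq 1$, let $C\subseteq X^n$ be a cone, let $\At(C)$ be the set of atoms in
$\Th(C)$, and let $A\subseteq\At(C)$. For each $q\in C$ take a model with a tuple of type
$q$ at its bottom. Under the disjoint union of these models put a new bottom with
$n$ distinct elements $\bar a$, which satisfy exactly the atoms in $A$ and are mapped
to the chosen tuples. Let $p(C,A)$ be the type of $\bar a$ and let
$r(C,A)=\pi p(C,A)$. We omit $A$ when it is empty.
\end{definition}
The type $p=p(C,A)$ is computed by recursion. The clauses for atoms, equations,
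$\bot$, $\wedge$, and $\vee$ are the obvious ones, and the others are
\begin{equation}\label{rec}
\begin{array}{rcl}
\exists y\,\phi\in p&\text{iff}&\phi(x_i/y)\in p\text{ for some }i,\\
\forall y\,\phi\in p&\text{iff}&\phi(x_i/y)\in p\text{ for all }i,\text{ and }
\forall y\,\phi\in\Th(C),\\
\phi\to\psi\in p&\text{iff}&(\phi\notin p\text{ or }\psi\in p),\text{ and }
\phi\to\psi\in\Th(C).
\end{array}
\end{equation}
In particular, $p(C,A)$ depends continuously on $(C,A)$.

\begin{lemma}\label{roots}
1. If $r(C,A)\notin\pi C$, and in particular if $\pi C$ is not principal, then $r(C,A)$
is a root of size $n$ over $\pi C$, and $C$ is the set of types properly containing
$p(C,A)$.

2. Every root $r$ of size $n$ over $U$ is $r(C,A)$ for a pair with $\pi C=U$, and this
pair is unique up to a permutation of the variables. The $m$-types over $r$ are
pairwise incomparable, and they are the types of the $m$-tuples at the bottom of
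any one model of $r$.
\end{lemma}
\begin{proof}
1. The point $r(C,A)$ is below all of $\pi C$, so it can belong to $\pi C$ only as the
least element. Take $\theta\in\Th(\pi C)-r(C,A)$. All nodes but the new bottom force
$\theta$. So $p(C,A)$ contains every $\phi\vee(\phi\to\theta)$, and it contains
$\theta\to\phi$ iff $\phi\in\Th(C)$. The claims follow.

2. Let $\theta$ separate $r$. Let $\bar a$ enumerate the bottom of a model of $r$, let $p$
be its type there, and let $p'$ be its type at another low node. The two nodes have
the same theory, so each formula of $p'$ holds at the bottom of some permutation of
$\bar a$. As there are finitely many permutations, one permutation $g$ works for all
of $p'$. Thus $p\subseteq p'\subseteq gp$, and since $g$ has finite order, $p=p'$. It follows
that $p$ satisfies the recursion~(\ref{rec}) for $C=\up p\cap[\theta]$ and the set $A$ of
atoms in $p$. So $p=p(C,A)$, and $\pi C=U$ by Fact~\ref{back}.

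As in part 1, $r$ contains every sentence $\forall\bar x(\phi\vee(\phi\to\theta))$, so the
types over $r$ are incomparable. By Fact~\ref{quant} and the finiteness of the
bottom, each is contained in, and hence equal to, the type of a tuple at the
bottom. So $r$ determines $p$ up to a permutation, and $p$ determines $C$ and $A$.
\end{proof}

For the rest of the paper, $F\colon H_\sigma\to H_\tau$ is an order-isomorphism. It
preserves the Heyting operations and induces an order-preserving homeomorphism
of the spaces of points, also called $F$. Whatever we prove about $F$ applies to
$F^{-1}$ as well. Clearly $F$ preserves roots. The difficulty is that the
definition of size uses quantifiers.

Note that $\sigma$ is finite iff $H_\sigma$ has a minimal nonzero element. Indeed, if
$\sigma$ is finite then $e$ is finitely axiomatizable, and if it is infinite then a
fresh letter splits any consistent sentence. So $\sigma$ and $\tau$ are both finite or
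both infinite.

Call a cone $U\subseteq X$ loose if the signature is infinite or $U$ is not clopen. This
property is preserved by $F$. If $U\subseteq V$ are cones and $V-U$ is finite, then
$U=V\cap[\theta]$ for some $\theta$, so $V$ is non-clopen or loose whenever $U$ is.

\begin{lemma}\label{perturb}
If $r\in M_\theta$ is a root of finite size over a loose cone $U$, then $r$ is not
isolated in $M_\theta$.
\end{lemma}
\begin{proof}
Suppose $\sigma$ is infinite. In a model of $r$, make the letters outside a large finite
set everywhere true, or else everywhere false. This gives two different points of
$M_\theta$ as close to $r$ as we like.

Suppose $U$ is not clopen, and let $r=r(C,A)$. Let $\phi_k$ be the conjunction of the
first $k$ members of $\Th(C)$, let $C_k=[\phi_k]$, and let $r_k=r(C_k,A\cap\At(C_k))$. Then
$r_k\to r$. For large $k$ we have $\theta\in\Th(C_k)-r_k$, so $r_k\in M_\theta$ is a root over
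the clopen cone $\pi C_k=[\exists\bar x\,\phi_k]$. Hence $r_k\neq r$.
\end{proof}

\section{Thin Roots}

\begin{proposition}\label{thin}
If $U$ is loose, then $F$ maps $\Thin(U)$ onto $\Thin(FU)$.
\end{proposition}

The proof rests on two lemmas. We state them in the generality that will be
needed in Section~\ref{rigidsection}.

\begin{definition}[Naming, Entering, Branching]
A formula $\nu(x)$ names an element of $r\in M_\theta$ if $r$ contains $\exists x\,\nu$ and
$\forall xy(\nu(x)\wedge\nu(y)\to x=y\vee\theta)$.

A point $w$ enters a point $t$ through $\nu$ if every $1$-type over $t$ that extends a
$1$-type over $w$ contains $\nu$.

Let $r_k\to r$ in $M_\theta$ with $r_k\neq r$. A branching of this sequence consists of a
cone $V\supseteq[\theta]\cup\{r\}$, an isolated point $w$ of $\Root(V)$, and sequences
$w_k\to w$ and $w_k'\to w$ such that, for all large $k$, we have $r_k\notin V$ and $w_k$,
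$w_k'$ are distinct roots over $V\cup\{r_k\}$.
\end{definition}
Branchings are defined from the order and the topology, so $F$ preserves them.

\begin{lemma}\label{nobranch}
If $\nu$ names an element of $r$, then there is no branching in which $w_k$ and $w_k'$
enter both $r$ and $r_k$ through $\nu$.
\end{lemma}
\begin{proof}
Suppose there is one, and let $\eta$ separate $w$. We consider only large $k$, so that
$\eta\in r_k$, $\eta\notin w_k$, and $\nu$ names an element of $r_k$. For each $m\geq 0$, the
only $m$-type over $r$ containing $\nu(x_1),\ldots,\nu(x_m)$ is
\[q^m=\{\phi\mid\exists x(\nu(x)\wedge\phi(x,\ldots,x))\in r\}.\]
Define $q_k^m$ from $r_k$ in the same way. Then $q_k^m\to q^m$. By Fact~\ref{back} and
the hypothesis, every $m$-type over $w_k$ extends to $q^m$ and to $q_k^m$, and to no
other type over $r$ or $r_k$.

For each $k$ choose $\chi\in\Th(V)-r_k$ with $\chi\vdash\eta$. Let $K$ be a model of $w_k$. Its
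nodes are of three kinds: the low nodes, which do not force $\eta$; the middle nodes,
which have theory $r_k$; and the high nodes, which force $\chi$ and have theories in
$V$. Let $K^-$ be $K$ with the middle nodes deleted. This does not change what high
nodes force.

Let $\phi$ be an implication or a universal formula, and let $\bar a$ be an $m$-tuple at a
low node $v$. Then $v$ forces $\phi(\bar a)$ in $K$ iff
\begin{enumerate}
\item[(i)] there is no counterexample to $\phi(\bar a)$ at a low node $v'\geq v$,
\item[(ii)] all high nodes above $v$ force $\phi(\bar a)$, and
\item[(iii)] $\phi\in q_k^m$.
\end{enumerate}
In $K^-$ the same holds without (iii), with (i) evaluated in $K^-$. Now (ii) says that
$v$ forces $\chi\to\phi(\bar a)$ in $K$. Since $\chi\in r$, it implies $\phi\in q^m$, and so it
implies (iii) once $k$ is large enough in terms of $\phi$. By induction, for each formula
and all sufficiently large $k$, the low nodes force the same instances of it in $K$ and
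in $K^-$. So the theory $w_k^-$ of the bottom of $K^-$ converges to $w$. In particular we
may assume that the low nodes do not force $\eta$ in $K^-$.

Define a translation $\phi\mapsto\phi^-$ that fixes atoms, equations, and $\bot$, commutes
with $\wedge$, $\vee$, and $\exists$, and satisfies
\begin{align*}
(\phi\to\psi)^-&=(\phi^-\to\psi^-\vee\eta)\wedge(\chi\to(\phi\to\psi)),\\
(\forall y\,\phi)^-&=\forall y(\phi^-\vee\eta)\wedge(\chi\to\forall y\,\phi).
\end{align*}
Define $\phi\mapsto\phi^+$ by the same clauses, except that an implication or universal
formula that fails (iii) is sent to $\bot$. By induction, a low node forces $\phi$ in $K^-$
iff it forces $\phi^-$ in $K$, and it forces $\phi$ in $K$ iff it forces $\phi^+$ in $K^-$.

By the first equivalence, all low nodes have the same theory in $K^-$, so
$w_k^-\in M_\eta$. For a sentence $\phi$, we have $\eta\to\phi\in w_k^-$ iff $\chi\to\phi\in w_k$ iff
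$\phi\in\Th(V)$. So $w_k^-\in\Root(V)$. As $w$ is isolated there, $w_k^-=w$ for large $k$. By
the second equivalence, $w_k=\{\phi\mid\phi^+\in w\}$. The same argument applies to $w_k'$,
with the same translation. So $w_k=w_k'$, which is a contradiction.
\end{proof}

\begin{lemma}\label{branch}
Suppose $\exists x\,\nu\in r$ but $\nu$ does not name an element of $r$. Let $r^*\in M_\theta$
be different from $r$. Then there is a branching with
$V=[\theta]\cup\{r,r^*,s,s'\}$, where $s$ and $s'$ are roots over $[\theta]\cup\{r,r^*\}$. For
large $k$, each of $s,s',w,w_k,w_k'$ has only one $1$-type over it and enters $r$ and $r_k$
through $\nu$.
\end{lemma}
\begin{proof}
Take $\chi\in r-r^*$ and let $\mu(x)$ be $\chi\to\theta\vee\nu(x)$. We consider only large $k$, so
that $r_k$ contains $\chi$ and $\exists x\,\nu$, and $\nu$ does not name an element of $r_k$. A
type over $r$ or $r_k$ that contains $\mu$ contains $\nu$. For a cone $W\subseteq X$ let
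\[C_n(W)=\{p\in X^n|W\mid\mu(x_1),\ldots,\mu(x_n)\in p\}.\]
This cone projects onto $W$ provided $\exists x\,\mu\in\Th(W)$. That sentence belongs to $r$,
to $r_k$, to every point of $[\theta]$, and to $r^*$, which contains $\chi\to\theta$.

The cone $U=[\theta]\cup\{r,r^*\}$ is not principal. Let
\begin{gather*}
s=r(C_2(U)),\qquad s'=r(C_1(U)),\qquad V=U\cup\{s,s'\},\\
w=r(C_2(V)),\qquad w_k=r(E_k),\qquad w_k'=r(E_k'),
\end{gather*}
where $E_k=C_2(V\cup\{r_k\})$ and $E_k'=C_2(V)\cup(E_k\cap[x_1=x_2])$. Each new bottom is
below $r^*$, so it does not force $\chi$, and by~(\ref{rec}) it forces $\mu$ of all its
elements. For $s$ and $s'$ this shows that $\pi C_2(V)=V$ and
$\pi E_k=\pi E_k'=V\cup\{r_k\}$. These two cones are not principal, since $s$ and $s'$ are
distinct minimal points of them. So we have defined five roots, all of which enter
$r$ and $r_k$ through $\nu$. Each has one $1$-type, since the cones in $X^2$ that we used
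are symmetric in $x_1$ and $x_2$.

Some $2$-type over $r_k$ contains $\nu(x_1)$ and $\nu(x_2)$ but not $x_1=x_2$. So
$E_k\neq E_k'$, and $w_k\neq w_k'$ by Lemma~\ref{roots}. If $\phi\in\Th(C_2(V))$, then the
sentence $\forall x_1x_2(\mu(x_1)\wedge\mu(x_2)\to\phi)$ is in $\Th(V)$, hence in $r$, and hence
in $r_k$ for large $k$. For such $k$ we have $\phi\in\Th(E_k)$. As
$C_2(V)\subseteq E_k'\subseteq E_k$, both $E_k$ and $E_k'$ converge to $C_2(V)$. So $w_k$ and
$w_k'$ converge to $w$.

It remains to show that $w$ is isolated. Suppose $u_j\to w$ in $\Root(V)$ with $u_j\neq w$.
For large $j$, $u_j$ has size $2$, so $u_j=r(D_j,A_j)$ with $\pi D_j=V$. Here $A_j=\emptyset$,
since the only $2$-type over $s'$ contains no atoms. We may assume that $D_j$ converges,
and by Lemma~\ref{roots} the limit is $C_2(V)$. For large $j$ we then have
$\mu(x_1)\wedge\mu(x_2)\in\Th(D_j)$, so $D_j\subseteq C_2(V)$. If $q$ is one of the finitely many
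$2$-types over $s$ or $s'$, then $X^2|V-\{q\}$ is a cone that does not include $C_2(V)$, so
$q\in D_j$ for large $j$. These types generate $C_2(V)$ as an upward closed set. So
$D_j=C_2(V)$ and $u_j=w$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thin}]
A root is thin iff $\top$ names an element of it. Let $r\in\Thin(U)$, and by
Lemma~\ref{perturb} take $r_k\to r$ in $M_\theta$ with $r_k\neq r$. If $Fr$ were not thin, then
$(Fr_k)$ would have a branching by Lemma~\ref{branch}. Its preimage would contradict
Lemma~\ref{nobranch} for $\nu=\top$. The same argument applies to $F^{-1}$.
\end{proof}

We will use the following remark twice. Suppose a bijection between the power sets
of two infinite sets preserves and reflects disjointness of distinct sets. Then it
is induced by a bijection of the underlying sets. Indeed, $\emptyset$ is the only set
disjoint from all others, and $S\subseteq T$ iff every set disjoint from $T$ is disjoint
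from $S$.

\begin{corollary}\label{letters}
If $\sigma$ is infinite, then there is a bijection $\alpha\colon\sigma\to\tau$ with
$Ff_S=f_{\alpha S}$ for all $S\subseteq\sigma$.
\end{corollary}
\begin{proof}
The points $f_S$ are the thin roots over $\emptyset$. Distinct sets $S$ and $T$ are disjoint
iff $\Thin(\{f_S,f_T\})$ has exactly one element.
\end{proof}

\section{Labels}
This section draws from Proposition~\ref{thin} the counting lemmas that will be
used in both halves of the main theorem.

\begin{definition}[$\Lab(U)$, $\Phi$]
A label over a cone $U\subseteq X$ is a cone $C\subseteq X^1$ with $\pi C=U$. Let $\Lab(U)$ be
the set of these, ordered by inclusion. Its greatest element is the full label
$X^1|U$. A type $p\in X^1|U$ is removable over $U$ if $X^1|U-\{p\}$ is a label over $U$.

Call $U$ good if it is loose and not principal and both $U$ and $FU$ contain the point
$e$ of their signature. Then $C\mapsto r(C)$ is a bijection $\Lab(U)\to\Thin(U)$, and
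likewise for $FU$. So the equation $F(r(C))=r(\Phi C)$ defines a bijection
$\Phi\colon\Lab(U)\to\Lab(FU)$.
\end{definition}

\begin{lemma}\label{count}
Let $U$ be good.

1. $\Phi$ sends the full label to the full label. If $\Lab(U)$ is finite, then $\Phi$ is an
order-isomorphism.

2. There is a bijection $p\mapsto p'$ from the types removable over $U$ to the types
removable over $FU$ with the following property. If $U_0\subseteq U$ is good,
$C\in\Lab(U_0)$, and $r(C)\notin U$, then $p\in C$ iff $p'\in\Phi C$.
\end{lemma}
\begin{proof}
Let $C$ be as in part 2 and let $D\in\Lab(U)$. Let $c(C,D)$ be the number of labels
$E\in\Lab(U)$ that include $C\cup D$. We claim that $c(C,D)=c(\Phi C,\Phi D)$.

The labels over the loose cone $V=U\cup\{r(C),r(D)\}$ are the sets $E\cup\{p(C),p(D)\}$
for these $E$. If $C\neq D$, then $V$ is not principal and $c(C,D)=|\Thin(V)|$. If $C=D$,
then $V=\up r(D)$. The choice $E=D$ gives back $r(D)$, by~(\ref{rec}). No other choice
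does, since it would give $E\subseteq\up p(D)$. So $c(D,D)=|\Thin(V)|+1$. In both cases
the claim follows from Proposition~\ref{thin}.

Now $D$ is full iff $c(D,D)=1$. If $\Lab(U)$ is finite and $C,D\in\Lab(U)$, then
$C\subseteq D$ iff $c(C,D)=c(D,D)$. This proves part 1.

If $c(D,D)=2$, then $D\cup\up p$ is full for every $p\in X^1|U-D$, so there is only one
such $p$. Thus the labels with $c(D,D)=2$ are exactly the complements of removable
types, and $\Phi$ induces a bijection of these. Finally, $p\in C$ iff
$c(C,X^1|U-\{p\})=1$.
\end{proof}

Call a cone in $X$ small if it is disjoint from some non-clopen cone. For a finite set
$T\subseteq X$, let $\Lab(T)$ be the poset of closed subsets of $X^1|T$ that are upward
closed in $X^1|T$ and project onto $T$.

\begin{lemma}\label{local}
Let $T$ be a finite nonempty set of non-maximal points such that $\up T$ is small and
$\up T-T$ is a cone. If $\Lab(T)$ is finite, then $\Lab(FT)\cong\Lab(T)$.
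\end{lemma}
\begin{proof}
Let $Z$ be a non-clopen cone disjoint from $\up T$, and let
\[U=(\up T-T)\cup Z\cup\{e,F^{-1}e\}.\]
The first two sets are disjoint nonempty cones, so $U$ is not principal. Their union
is not clopen, since $Z$ is relatively clopen in it. So $U$ is good, and it is disjoint
from $T$. The root $u=r(X^1|U)$ is below the points of $Z$, so $u\notin\up T$, and
$V=U\cup T\cup\{u\}$ is also good. Every label over $V$ contains the one type over $u$,
and with it all of $X^1|U$. Hence $\Lab(V)\cong\Lab(T)$. By Lemma~\ref{count} we have
$Fu=r(X^1|FU)$, so in the same way $\Lab(FV)\cong\Lab(FT)$. Now apply
Lemma~\ref{count} to $V$.
\end{proof}

\section{Rigid Roots}\label{rigidsection}
A root of size $n$ is called rigid if there are $n$ different $1$-types over it. We
will show that $F$ preserves rigid roots and then recover the arities by counting
them.

\begin{lemma}\label{rigid}
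Let $U$ be a nonempty, small, non-clopen cone and let $n\geq 2$. Then $F$ maps the rigid
roots of size $n$ over $U$ onto those over $FU$.
\end{lemma}
\begin{proof}
Let $r$ be such a root over $U$. By symmetry it suffices to show that $Fr$ is rigid of
size $n$. Let $Z$ be a non-clopen cone disjoint from $U$. By compactness, choose $\theta$
separating $r$ with $[\theta]\cap Z=\emptyset$. Take $r_k\to r$ in $M_\theta$ with $r_k\neq r$. Let
$\nu_i$ belong to the $i$-th $1$-type over $r$ and to no other. Then $r$ contains
$\exists x\,\nu_i$ and $\forall x(\nu_i\wedge\nu_j\to\theta)$ for $i\neq j$, and it omits $\neg\theta$.
After discarding finitely many terms, the same holds of every $r_k$, and $r_k$ has size
$n$. So $r_k$ is rigid, its elements are named by the $\nu_i$, and it is below a point of
$[\theta]$. No point below a point of $[\theta]$ is in $Z$, so $Z$ or $FZ$ witnesses smallness
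in every use of Lemma~\ref{local} in this proof.

By that lemma, $\Lab(\{Fr\})$ is isomorphic to the poset of nonempty subsets of an
$n$-element set. So there are finitely many $1$-types over $Fr$. The minimal labels are
the singletons of the maximal types, there are $n$ of them, and their union is
everything. Thus there are exactly $n$ $1$-types over $Fr$, and they are incomparable.
The same holds of each $Fr_k$. Let $\nu_i'$ belong to the $i$-th $1$-type over $Fr$ and to no
other. For large $k$, $Fr_k$ contains $\exists x\,\nu_i'$ and
$\forall x(\nu_i'\wedge\nu_j'\to F\theta)$ for $i\neq j$, so each $\nu_i'$ belongs to exactly one
$1$-type over $Fr_k$.

We claim that each $\nu_i'$ names an element of $Fr$. This will finish the proof, since
each element of a low node in a model of $Fr$ satisfies exactly one $\nu_i'$.

Suppose that $\nu_1'$, say, does not. Apply Lemma~\ref{branch} to $(Fr_k)$ and $\nu_1'$,
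taking for $r^*$ the first term of the sequence. For large $k$ let
\[T=\{Fr,Fr_k,s,s',w,w_k,w_k'\}.\]
Then $\up T-T=[F\theta]\cup\{r^*\}$ is a cone. A member of $\Lab(T)$ must contain the one
type over each of the last five points and the types over $Fr$ and $Fr_k$ that contain
$\nu_1'$. It is otherwise arbitrary, so $|\Lab(T)|=2^{2n-2}$.

By Lemma~\ref{local} applied to singletons, the preimages of the five points also
have one $1$-type each. Suppose these five types together extend to $a$ types over $r$
and $b$ types over $r_k$. Then $a,b\geq 1$ and $|\Lab(F^{-1}T)|=2^{2n-a-b}$, so $a=b=1$ by
Lemma~\ref{local}. Thus $F^{-1}w$, $F^{-1}w_k$, and $F^{-1}w_k'$ enter $r$ through a single
$\nu_i$, which does not depend on $k$, and they enter $r_k$ through a single $\nu_j$. Pass to
a subsequence on which $j$ is constant. The type over $F^{-1}w_k$ extends to a type over
$r_k$ containing $\nu_j$. By compactness, the type over $F^{-1}w$ extends to a type over $r$
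containing $\nu_j$. So $j=i$, and the preimage of the branching contradicts
Lemma~\ref{nobranch}.
\end{proof}

For a finite set $S$ of letters, let $a_S(n)=\sum_{R\in S}n^{\arity(R)}$. This is the
number of atoms in $x_1,\ldots,x_n$ with letters in $S$.

\begin{lemma}\label{atoms}
Let $S\subseteq\sigma$ and $S'\subseteq\tau$ be finite, and suppose $S'$ contains every letter
$R$ with $\exists\bar x\,R(\bar x)\in Ff_S$. Then $a_S(n)\leq a_{S'}(n)$ for all $n\geq 6$.
\end{lemma}
\begin{proof}
We may assume $S\neq\emptyset$. For $1\leq m\leq\infty$ let $t_m$ be the theory of the one-node
model with $m$ elements in which the letters of $S$ hold of all tuples and the other
letters of none. Then $t_m\to t_\infty$, so $Z_S=\{t_3,t_5,t_7,\ldots,t_\infty\}$ is a cone and is
not clopen. The cone $Z_\emptyset$ defined in the same way witnesses that the cones of
points introduced below are small.

Fix a graph on $\{1,\ldots,n\}$ with no nontrivial automorphism; one exists for each
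$n\geq 6$. For each edge, consider the $n$-type over $t_2$ of a tuple that takes one value
on that edge and the other value elsewhere. Let $C_0$ consist of these types together
with $X^n|Z_S$. Let $A_0$ be the set of all atoms in $x_1,\ldots,x_n$ with letters in $S$, and
let $s=r(C_0,A_0)$. This is a root over $Z_S\cup\{t_2\}$. If two of its elements had the
same $1$-type, then some nontrivial permutation would preserve $p(C_0,A_0)$, and hence
$C_0$ and the graph. So $s$ is rigid, and by Lemma~\ref{rigid} so is $Fs$.

Let $V=\up s\cup\{t_1\}$, and let $W$ be $V$ or $V\cup\{e\}$. Neither is principal. Call a rigid
root $w$ of size $n$ over $W$ pinned if inclusion is a bijection between the $1$-types over
$w$ and the $1$-types over $s$. Use the same word for roots over $FW$, with $Fs$ in place
of $s$. A minimal element of $\Lab(\{w,s\})$ consists of one type over $w$ and its
extensions over $s$. So $w$ is pinned iff the join of the minimal elements is the
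greatest element, and the longest chain from each of them to the greatest element
has $2n-2$ steps. By Lemmas~\ref{local} and~\ref{rigid}, the numbers $N(W)$ and $N(FW)$
of pinned roots are equal.

Fix the $n$-type $p$ of an enumeration of the elements of $s$. Call a cone $C\subseteq X^n$
admissible over $W$ if $\pi C=W$ and $p$ is its only member over $s$. Enumerating the
elements of a pinned root in the order that matches $p$ presents it as $r(C,A)$ with $C$
admissible. Conversely, let $C$ be admissible and $A\subseteq\At(C)$. Take
$\chi\in\Th(W-\{s\})-s$ and let $\nu_i$ name the $i$-th element of $s$. Then
$\chi\vee\nu_i(x_i)\in\Th(C)$, so the type of the $i$-th element of $r(C,A)$ extends to the
$i$-th $1$-type over $s$ and to no other. Thus $r(C,A)$ is rigid and pinned, with its
elements in the matching order. By Lemma~\ref{roots},
\[N(W)=\sum_{C\text{ admissible over }W}2^{|\At(C)|},\]
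and the same formula holds for $FW$.

A cone admissible over $V$ includes $C_0$, so it can vary only over $t_2$. Hence the
number $L$ of such cones is finite and positive. Each has $\At(C)=A_0$. Therefore
$N(V)=2^{a_S(n)}L$ and $N(V\cup\{e\})=L$.

Let $L'$ be the number of cones admissible over $FV$. Adding all types over the maximal
point $Fe$ maps them injectively to cones admissible over $FV\cup\{Fe\}$. So
$L'\leq N(FV\cup\{Fe\})=L$. Since $t_1=f_S$, each of them has $|\At(C)|\leq a_{S'}(n)$. Thus
\[2^{a_S(n)}L=N(FV)\leq 2^{a_{S'}(n)}L.\qedhere\]
\end{proof}

\begin{proposition}\label{signature}
The signatures $\sigma$ and $\tau$ have the same number of letters of each arity. If they
are infinite, then the bijection $\alpha$ of Corollary~\ref{letters} preserves arity.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{atoms} to both $F$ and $F^{-1}$. In the finite case use the sets $\sigma$
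and $\tau$. This shows that the polynomials $a_\sigma$ and $a_\tau$ are equal. In the infinite
case use $\{R\}$ and $\{\alpha R\}$.
\end{proof}

\section{$H_\sigma(1)$}
From now on $\sigma$ has infinitely many letters of positive arity, so all cones are
loose. By Proposition~\ref{signature} we may compose $F$ with a renaming and assume
that $\tau=\sigma$ and that $Ff_S=f_S$ for all $S$.

Say that a letter $R$ is empty at a type if the type contains $\neg\exists\bar x\,R(\bar x)$,
and call a type finitely supported if all but finitely many letters are empty at it.
Such types are dense in $X^n$, since in any model we can empty the letters outside a
large finite set. Let $\delta_R$ be the sentence $\forall x\,\hat R(x)$.

\begin{lemma}\label{delta}
For every letter $R$, $F\delta_R=\delta_R$.
\end{lemma}
\begin{proof}
Let $G$ be the union of all non-principal cones $V$ such that $f_{\{R\}}\in V$,
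$|\Thin(V)|=2$, and $|\Thin(V\cup\{e\})|=1$. Then $FG=G$, so it suffices to show that the
closure of $G$ is $[\delta_R]$.

For such a $V$, the last condition says that the full label is the only label. The
other two then say that its theory contains the atom $\hat R$. So $V\subseteq[\delta_R]$.

Conversely, let $t\in[\delta_R]$ be finitely supported, and let $R'$ and $R''$ be distinct
letters empty at $t$. The cone $U=\up t\cup\{f_{\{R\}},f_{\{R,R'\}}\}$ is not principal. Let
$s=r(X^1|U,\{\hat R\})$. Then $V=\up s\cup\{f_{\{R,R''\}}\}$ shows that $t\in G$.
\end{proof}

Fix a letter $Q$ and let $\theta=\delta_Q$. Since $F\theta=\theta$, $F$ acts on the algebra
$H_\sigma/\theta$ of sentences up to equivalence under the assumption $\theta$.

\begin{proposition}\label{lift}
This action extends to an automorphism $F_1$ of $H_\sigma(1)/\theta$ that commutes with
$\exists x$ and $\forall x$ and fixes every $\hat R(x)$.
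\end{proposition}
\begin{proof}
Let $\Lambda$ be the space of all cones included in $X^1|[\theta]$. Fix a point $f=f_S$ with
$S\neq\emptyset$ and $Q\notin S$. For a cone $W\subseteq[\theta]$, the cone $W^+=W\cup\{e,f\}$ is good.
Its labels are the sets $C^+=C\cup X^1|\{e,f\}$ with $C\in\Lab(W)$, and the same types are
removable over $W$ and over $W^+$. So the equation $F(r(C^+))=r((\Phi C)^+)$ defines a
bijection $\Phi\colon\Lambda\to\Lambda$ with $\pi\Phi C=F\pi C$. It is a homeomorphism, because
$C\mapsto r(C^+)$ is a continuous injection on a compact space. A root $r(C^+)$ is strictly
below $e$, so it belongs to no cone $W^+$. Hence part 2 of Lemma~\ref{count} applies to
any type removable over $W$ and any $C\in\Lambda$ with $\pi C\subseteq W$.

\begin{lemma}
If $B\subseteq B'$ in $\Lambda$, then $\Phi B\subseteq\Phi B'$.
\end{lemma}
\begin{proof}
Let $C=\Phi B$, $C'=\Phi B'$, and $W=\pi C'$. Then $\pi C\subseteq W$. Suppose $p\in C-C'$. We will
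first approximate $p$ by removable types.

Take a model of each point of $W$. For each $q\in C$, take a model with a marked element
of type $q$ at its bottom. Let $v$ be the bottom of the model taken for $p$, and let $a$ be
its marked element. There is another element $b$ at $v$. Otherwise $p$ would include every
$1$-type over $\pi p$ by Fact~\ref{quant}, and since $C'$ contains one of these, it would
contain $p$.

Exhaust $\sigma$ by an increasing sequence of finite sets $S_k$ containing $Q$. Given $k$,
choose a letter $P\notin S_k$ of positive arity. In all of our models, make the letters
outside $S_k$ true everywhere, except that at $v$ the letter $P$ is to hold only of
$(a,\ldots,a)$. Let $W_k$ be the least cone containing the new theories of all the bottoms,
let $C_k$ be the least cone containing the new types of the marked elements, and let
$p_k$ be the new type of $a$. Then $p_k\in C_k$ and $\pi C_k\subseteq W_k\subseteq[\theta]$, and we have
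$W_k\to W$, $C_k\to C$, and $p_k\to p$.

The only node that does not force $\delta_P$ is $v$. So $\Th(W_k)$ contains the universal
closures of
\begin{align*}
&\hat P(x)\vee(\hat P(x)\to\delta_P),\\
&\hat P(x)\to\phi(x)\vee\delta_P&&\text{for }\phi\in p_k,\\
&\hat P(x)\wedge\phi(x)\to\delta_P&&\text{for }\phi\notin p_k.
\end{align*}
Thus $p_k$ is the only $1$-type over $W_k$ that omits $\hat P(x)\to\delta_P$, and the other
$1$-types over $W_k$ form a cone. This cone contains the type of $b$, which lies over
$\pi p_k$. So $p_k$ is removable over $W_k$.

Let $V_k=F^{-1}W_k$ and $B_k=\Phi^{-1}C_k$. Then $V_k\to\pi B'$ and $B_k\to B$. We claim that
there are labels $D_k\in\Lab(V_k)$ with $D_k\to B'$. Let $\phi\in\Th(B')$ and
$\psi_1,\ldots,\psi_m\notin\Th(B')$. Then $\Th(\pi B')$ contains $\exists x\,\phi$ and none of the
sentences $\forall x(\phi\to\psi_i)$, and the same holds of $\Th(V_k)$ for large $k$. For such
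$k$, Fact~\ref{quant} shows that $[\phi]\cap X^1|V_k$ is a label over $V_k$ whose theory
contains $\phi$ and no $\psi_i$. So every neighborhood of $B'$ meets $\Lab(V_k)$ for all large
$k$, which proves the claim.

Let $B_k'=B_k\cup D_k$. This is a label over $V_k$, and $B_k'\to B\cup B'=B'$. By
Lemma~\ref{count}, the type removable over $V_k$ that corresponds to $p_k$ belongs to
$B_k$. So it belongs to $B_k'$, and by the same lemma $p_k\in\Phi B_k'$. Passing to the limit
gives $p\in C'$, which is a contradiction.
\end{proof}

The lemma applies to $\Phi^{-1}$ too. So $\Phi$ is an automorphism of the lattice of filters
of $H_\sigma(1)/\theta$. It preserves the compact elements of this lattice, which are the
principal filters, and so it is induced by an automorphism $F_1$ of $H_\sigma(1)/\theta$. Since
$\Phi$ preserves full labels, $F_1$ extends $F$. It commutes with $\exists x$ and $\forall x$,
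as these are the adjoints of the inclusion of sentences into formulas. We also write
$F_1$ for the induced map on $X^1|[\theta]$.

It remains to show that $F_1$ fixes $\hat R$ for $R\neq Q$. Let $p\in X^1|[\theta]$ be finitely
supported, let $R'\neq R$ be empty at $p$, and let
\[C=\up p\cup X^1|\{f_{\{Q,R\}},f_{\{Q,R,R'\}}\}.\]
Then $\pi C$ is not principal. Consider the thin roots in $[\theta]$ whose $1$-type has $C$ as
its set of proper extensions. By Lemma~\ref{roots}, there are two if $\hat R\in p$ and one
otherwise. The map $F$ takes them onto the corresponding roots for $F_1C$, and $F_1C$ is
given by the same formula with $F_1p$ in place of $p$. So $\hat R\in p$ iff $\hat R\in F_1p$. By
density this holds for all $p$.
\end{proof}

\section{$\Aut(H_\sigma)$}
We keep $Q$ and $\theta$ fixed. To pass from one variable to several, we let predicate
letters play the part of constants.

\begin{definition}[Names]
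A name is a letter of positive arity other than $Q$. For a name $P$, let $\sing(P)$ be
\[\exists x\,\hat P(x)\wedge\forall xy(\hat P(x)\wedge\hat P(y)\to x=y).\]
For a tuple $\bar P$ of $n$ distinct names and a formula $\phi(x_1,\ldots,x_n)$, let
\[\Sigma_{\bar P}=\theta\wedge\bigwedge_i\sing(P_i),\qquad
\phi\langle\bar P\rangle=\exists\bar x\Bigl(\bigwedge_i\hat P_i(x_i)\wedge\phi\Bigr).\]
Let $P\approx P'$ be the sentence $\exists x(\hat P(x)\wedge\hat P'(x))$.
\end{definition}
Under the assumption $\Sigma_{\bar P}$, the map $\phi\mapsto\phi\langle\bar P\rangle$ commutes with
the connectives and sends $x_i=x_j$ to $P_i\approx P_j$. By Proposition~\ref{lift}, $F$ fixes
$\theta\wedge P\approx P'$.

\begin{lemma}
$F\Sigma_{\bar P}=\Sigma_{\bar P}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{lift}, $F$ fixes each of the sentences
\[\theta\wedge\exists x\,\hat P(x)\wedge\bigl(P\approx P'\to\forall x(\hat P(x)\to\hat P'(x))\bigr).\]
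Their greatest lower bound, as $P'$ ranges over the names, is $\theta\wedge\sing(P)$. This
sentence is clearly a lower bound. If $\chi$ is another, take $P'\neq P$ not occurring in
$\chi$ and substitute $z_1=y$ for $P'(\bar z)$. This gives $\chi\vdash\theta\wedge\sing(P)$.
\end{proof}

The first part of the next proof recovers atoms by counting predecessors, an idea
familiar from the propositional case (compare~\cite{darniere}).

\begin{lemma}\label{places}
For each letter $R\neq Q$ of arity $n$ there is a permutation $g$ such that, for all
distinct names $P_1,\ldots,P_n$ other than $R$,
\[\Sigma_{\bar P}\vdash F\bigl(R(x_1,\ldots,x_n)\langle\bar P\rangle\bigr)\leftrightarrow
R(x_{g(1)},\ldots,x_{g(n)})\langle\bar P\rangle.\]
\end{lemma}
\begin{proof}
For $n=0$ this follows from Lemma~\ref{delta}. Let $n\geq 1$ and fix $\bar P$. Call a root
in $[\Sigma_{\bar P}]$ a $\bar P$-root if, for a separating sentence $\eta$, it contains
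$\forall x(\eta\vee\bigvee_i\hat P_i(x))$ and $P_i\approx P_j\to\eta$ for $i\neq j$. By
Proposition~\ref{lift}, $F$ permutes the $\bar P$-roots.

A $\bar P$-root over $U$ has size $n$, and the names enumerate its elements. With this
enumeration it is $r(C,A)$, where $C$ consists of the one type over each point of $U$ that
contains $\bigwedge_i\hat P_i(x_i)$. Call an atom in $x_1,\ldots,x_n$ free if it is not of the
form $\hat Q(x_j)$ or $\hat P_i(x_j)$. The atoms of $A$ that are not free are prescribed. So
the $\bar P$-roots over a non-principal cone $U\subseteq[\Sigma_{\bar P}]$ correspond bijectively
to the subsets of
\[\{a\mid a\text{ is a free atom and }a\langle\bar P\rangle\in\Th(U)\}.\]
Let $m_B$ be the $\bar P$-root over $\emptyset$ given by a set $B$ of free atoms. Distinct sets
$B$ and $B'$ are disjoint iff there is just one $\bar P$-root over $\{m_B,m_{B'}\}$. Hence there
is a permutation $\beta$ of the free atoms with $Fm_B=m_{\beta B}$.

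Let $a$ be the free atom $R(x_1,\ldots,x_n)$. Let $t\in[\Sigma_{\bar P}]$ be finitely supported,
and take a free atom $b\neq a$ whose letter is empty at $t$. The cone
$\up t\cup\{m_{\{a\}},m_{\{a,b\}}\}$ is not principal. It has two $\bar P$-roots if
$a\langle\bar P\rangle\in t$ and one otherwise. Counting over its image in the same way, we
find that $a\langle\bar P\rangle\in t$ iff $(\beta a)\langle\bar P\rangle\in Ft$. By density,
\[\Sigma_{\bar P}\vdash F(a\langle\bar P\rangle)\leftrightarrow(\beta a)\langle\bar P\rangle.\]
The point $f_{\sigma-\{R\}}$ is fixed by $F$, contains $\Sigma_{\bar P}$, and omits
$a\langle\bar P\rangle$. So it omits $(\beta a)\langle\bar P\rangle$, and the letter of $\beta a$ is $R$.
Thus $\beta a=R(x_{g(1)},\ldots,x_{g(n)})$ for some function $g$.

Now obtain $\bar P'$ from $\bar P$ by replacing $P_i$ with a new name $P'\neq R$. Under
$\Sigma_{\bar P}\wedge\Sigma_{\bar P'}\wedge P_i\approx P'$, the sentences $a\langle\bar P\rangle$ and
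$a\langle\bar P'\rangle$ are equivalent, and therefore so are their images under $F$. It
follows that $\bar P'$ gives the same function $g$. Any two tuples are connected by such
replacements, so $g$ does not depend on $\bar P$. If $i$ were not in the range of $g$, then
the two images would be equivalent under $\Sigma_{\bar P}\wedge\Sigma_{\bar P'}$ alone. The same
would then hold of $a\langle\bar P\rangle$ and $a\langle\bar P'\rangle$, which is false. So $g$ is a
permutation.
\end{proof}

\begin{proposition}\label{aut}
$F$ is induced by exactly one renaming.
\end{proposition}
\begin{proof}
Let $\phi\mapsto\phi^Q$ be the renaming that fixes every letter and permutes the places of
each $R\neq Q$ as in Lemma~\ref{places}. We claim that if $\phi(\bar x)$ does not contain $Q$
and $\bar P$ is a tuple of distinct names not occurring in $\phi$, then
\[\Sigma_{\bar P}\vdash F(\phi\langle\bar P\rangle)\leftrightarrow\phi^Q\langle\bar P\rangle.\]
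Using equations and existential quantifiers, we may assume that no atom of $\phi$ has a
repeated variable. We proceed by induction on $\phi$. Atoms are covered by
Lemma~\ref{places} and equations by Proposition~\ref{lift}. The connectives are
immediate, since $F$ is a Heyting automorphism fixing $\Sigma_{\bar P}$.

For the quantifiers, note that for every formula $\psi(\bar x,y)$ and sentence $\chi$,
\begin{align*}
\Sigma_{\bar P}\wedge\chi\vdash(\forall y\,\psi)\langle\bar P\rangle
&\quad\text{iff}\quad\Sigma_{\bar PP}\wedge\chi\vdash\psi\langle\bar PP\rangle
\text{ for almost all }P,\\
\Sigma_{\bar P}\wedge(\exists y\,\psi)\langle\bar P\rangle\vdash\chi
&\quad\text{iff}\quad\Sigma_{\bar PP}\wedge\psi\langle\bar PP\rangle\vdash\chi
\text{ for almost all }P,
\end{align*}
where ``almost all'' means all but finitely many names. The implications from left to
right are clear. For the converses, take a fresh $P$ and substitute $z_1=y$ for
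$P(\bar z)$. By the induction hypothesis, $F$ turns the right-hand sides for $\psi$ and
$\chi$ into the right-hand sides for $\psi^Q$ and $F\chi$. So it does the same to the
left-hand sides. Since $F\chi$ is an arbitrary sentence, the claim follows for
$\forall y\,\psi$ and $\exists y\,\psi$.

In particular, $\delta_Q\vdash F\phi\leftrightarrow\phi^Q$ for every sentence $\phi$ not containing
$Q$. Now let $Q$ vary. If $Q$ occurs neither in $\phi$ nor in a sentence representing $F\phi$,
then substituting $\top$ for $Q$ gives $F\phi=\phi^Q$. Each letter has only finitely many
permutations of its places, so there is a sequence of distinct letters $Q$ along which
the renamings $\phi\mapsto\phi^Q$ stabilize on every letter. The limit renaming induces $F$.

Finally, suppose a renaming induces the identity. It fixes every $\delta_R$, and so it
fixes every letter. It also fixes $R(x_1,\ldots,x_n)\langle\bar P\rangle$ for distinct names
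$P_i\neq R$, and so it does not permute the places of $R$. This proves uniqueness.
\end{proof}

\end{document}
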